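\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\MI}{\mathbf{I}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}{Question}

\title{On the exponential cost of finding large independent sets in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simple algorithms find independent sets of density $\frac{\log d}{d}$ in random graphs of average degree $d$, and balanced independent sets of that density in random bipartite graphs. Sets twice as large exist. How long does it take to do better? We determine the leading constant in the exponent for a broad class of search algorithms. The class contains local algorithms of any radius with arbitrary advice, protocols of $o(n\log n)$ bits among computationally unbounded players who each hold a small share of the edges, and complete backtracking searches that use such protocols to branch and prune. Reaching densities $x\frac{\log d}{d}$ and $y\frac{\log d}{d}$ on the two sides of a random bipartite graph, with $x,y>1$, costs $\exp\big(((x-1)(y-1)+o(1))\,n\log^2 d/d\big)$. In the Erd\H{o}s--R\'enyi graph the constant is $(x-1)^2/2$.

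The lower bound extends to dense graphs. For Karp's problem of finding a clique of size $(1+\eps)\log_2n$ in $G(n,1/2)$ the cost is $n^{(\eps^2/2+o(1))\log_2 n}$, and for a planted clique of logarithmic size it is $n^{(1/2+o(1))\log_2 n}$. In each case pruned exhaustive search is optimal. The proof uses an entropy argument in place of the overlap gap property, and we show that the bound is false for general stable algorithms.
\end{abstract}

\section{Introduction}

The maximum independent set of a graph is hard to approximate in the worst case~\cite{Has}, and random graphs supply natural instances that appear hard on average. In $G(n,1/2)$ the largest independent set (or clique) has size about $2\log_2 n$ whp, while a greedy algorithm reaches $\log_2 n$. Karp~\cite{Karp} asked in 1976 whether a polynomial-time algorithm can reach $(1+\eps)\log_2 n$, and the question is still open. The same factor $2$ appears in $G(n,d/n)$ for large constant $d$: the optimal density is about $2\log d/d$~\cite{Fr}, and known efficient algorithms stop at $\log d/d$.

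Perkins and Wang~\cite{PW} found this gap inside a problem that is easy without a cardinality constraint. Consider independent sets of a random bipartite graph with densities $x\log d/d$ and $y\log d/d$ on the two sides. For large $d$ they are easy to find if $\min\{x,y\}<1$. If $x,y>1$ they exist as long as $(x-1)(y-1)<1$, but local and low-degree algorithms do not find them. Perkins and Wang conjectured that for $x=y>1$ every polynomial-time algorithm fails. They also pointed out that the bipartite problem might be the easier one to attack with an algorithm that is neither local nor low-degree.

Most evidence for these gaps comes from the overlap gap property (OGP) of Gamarnik and Sudan~\cite{GS}. It gives the threshold for local algorithms~\cite{RV}, low-degree polynomials~\cite{Wein,HS} and online algorithms~\cite{GKW,DKM}. These results say where an algorithm stops. They do not determine the cost of going further, and they do not apply to \emph{search}, which is the method one would actually use to go further. Lower bounds for branch-and-bound algorithms~\cite{Chv,Ats} concern the different task of proving that no larger set exists. For the task of finding a set there are lower bounds for the Metropolis process~\cite{Jer,COE}. There is also Rossman's $n^{k/4}$ bound for detecting cliques of constant size $k$ by bounded-depth circuits~\cite{Ros}.

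We ask for the running time itself. The natural benchmark is to run the greedy algorithm almost to its end and then search the remaining vertices exhaustively. For finding a maximum clique in $G(n,1/2)$, exhaustive search takes time about $n^{\frac12\log_2 n}$, and no better exponent is known (see~\cite{LPPV}). Can any combination of local computation, global coordination and search improve on the benchmark? We show that none can, in a class of algorithms that we call \emph{search schemes}.

\begin{Theorem}[informal]
Let $x,y>1$ and $(x-1)(y-1)<1$. The least cost of a search scheme that finds an independent set with densities $x\frac{\log d}{d}$ and $y\frac{\log d}{d}$ in the random bipartite graph with $n$ vertices on each side is
\[
\exp\Big(\big((x-1)(y-1)+o(1)\big)\frac{\log^2 d}{d}\,n\Big).
\]
For density $x\frac{\log d}{d}$ in $G(n,d/n)$ the constant is $(x-1)^2/2$. For size $x\log_2 n$ in $G(n,1/2)$ the least cost is $n^{((x-1)^2/2+o(1))\log_2 n}$.
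\end{Theorem}

For local algorithms this gives an exact large deviation rate, which does not depend on the radius.

\begin{Theorem}[informal]
Let $x,y>1$. The best success probability of a local algorithm for the bipartite problem is $\exp\big(-((x-1)(y-1)+o(1))\,n\log^2d/d\big)$, and radius $2$ attains it. In particular, $o(n)$ bits of arbitrary advice do not take any local algorithm past the threshold.
\end{Theorem}

So the hyperbolas $(x-1)(y-1)=\text{const}$ are the curves of equal difficulty in the hard region of~\cite{PW}. These are unconditional theorems about a restricted class of algorithms. They do not prove the conjectures of Karp or of Perkins and Wang, which would imply $\mathrm{P}\ne\mathrm{NP}$.

\subsection{Search schemes and local algorithms}

We treat two models together. In the bipartite model, $V=L\cup R$ with $|L|=|R|=n$, the set of possible edges is $\cE=L\times R$, and $\kappa=1$. In the model $G(n,p)$, we put $L=R=V=[n]$, $\cE=\binom V2$ and $\kappa=1/2$. Each pair in $\cE$ is an edge of $G$ independently with probability $p\le1/2$. Set
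\[
d=np,\qquad \lambda=-\log(1-p),\qquad \phi=\frac{\log d}{\lambda},\qquad \Phi=\phi\log d=\lambda\phi^2 .
\]
Here $\phi$ is the greedy size and $\Phi$ is the scale of the exponents. For constant $d$ we have $\phi\sim n\log d/d$ and $\Phi\sim n\log^2d/d$. For $p=1/2$ we have $\phi\sim\log_2n$ and $e^\Phi=n^{(1+o(1))\log_2n}$.

An \emph{$(x,y)$-set} has $\lceil x\phi\rceil$ vertices in $L$ and $\lceil y\phi\rceil$ in $R$. In $G(n,p)$ we always take $y=x$, and ``each side'' means $V$. We write
\[
\beta=\kappa(x-1)(y-1).
\]

Fix an integer $m$ and write $G=G_1\cup\dots\cup G_m$, where the $G_j$ are independent with edge probability $q=1-e^{-\lambda/m}$. An algorithm can produce this splitting from $G$ by handing each edge to a suitable random nonempty subset of $[m]$. We think of $G_j$ as the input of player $j$.

\begin{Definition}
An \emph{$m$-player search scheme} is a directed graph on at most $n^{\Phi}$ \emph{states}, one of which is the \emph{start}. Each state $t$ has arbitrary sets of graphs $\cR^t_1,\dots,\cR^t_m$, called its \emph{tests}, and an \emph{output} $O_t\subseteq V$ with $|O_t|\le\phi\sqrt{\log d}$. The tests of the start contain all graphs, and along each arc at most one of the $m$ tests changes.

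A state $t$ is \emph{live} if $G_j\in\cR^t_j$ for all $j$, and an arc is live if both its ends are. The \emph{cost} is the expected number of live states and arcs. The scheme \emph{finds} $I$ if $I$ is independent in $G$ and $I\subseteq O_t$ for some $t$ that can be reached from the start through live states.
\end{Definition}

The scheme is fixed before $G$ is drawn, and its tests need not be efficiently computable. Our bounds are linear in the cost, so they also hold for random schemes. The definition borrows from dag-like communication protocols (see~\cite{GGKS}). Counting live states is in the spirit of the model of backtracking and dynamic programming in~\cite{ABB}. There are three basic examples.

\begin{itemize}
\item \emph{Protocols.} The players take turns writing bits on a shared board, and the states are the partial transcripts. The inputs that produce a given transcript form a product set, and each new bit changes only the speaker's factor. So a protocol of $\Lambda$ bits is a scheme with fewer than $2^{\Lambda+1}$ states and cost at most $2\Lambda+1$. For constant $d$ we may take any $\Lambda=o(n\log n)$. This order is best possible, since $O(n\log n)$ bits suffice whp to write down $G$.
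\item \emph{Advice.} A state may have several successors with the same tests. Guessing $b$ bits in this way multiplies the cost by $O(2^b)$.
\item \emph{Search.} Take a tree of guesses and protocol steps in which branches may be abandoned. Its live states are the nodes that a complete traversal visits. The tree may be far larger than its cost, and different branches may be merged as in dynamic programming.
\end{itemize}

Schemes need not be stable. For example, enumerating the short paths from a vertex is a search of this kind, and it solves the shortest path problem in spite of its OGP~\cite{LS}.

An \emph{$s$-local algorithm} gives the vertices iid uniform labels in $[0,1]$. It decides whether to output $v$ by a measurable function of the labelled ball of radius $s$ rooted at $v$. We also let it read \emph{marks} on the vertices, taken from a finite alphabet. Marks that record the side of each vertex give the bipartite local algorithms of~\cite{PW}. Further marks can carry advice.

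\subsection{Main results}

Our main theorem bounds the expected number of solutions found. It therefore covers algorithms with small success probability, and algorithms that spread their work over many solutions.

\begin{Theorem}\label{thm:main}
Fix $x,y>1$ and $\eps>0$. There is $m_0$ such that for every $m\ge m_0$ there is $d_0$ for which the following holds in both models, for all $n$ and $p\le 1/2$ with $np\ge d_0$. The expected number of $(x,y)$-sets found by an $m$-player scheme of cost $T$ is at most
\[
T\,e^{-(\beta-\eps)\Phi}.
\]
\end{Theorem}

Some lower bound on $m$ is needed, since a single player could solve the problem alone. Pruned exhaustive search matches the bound.

\begin{Theorem}\label{thm:upper}
Fix $x,y>1$, $\eps>0$ and $m$, and let $d$ be at least a large constant.
\begin{enumerate}
\item There is a scheme of cost at most $e^{(\kappa+\eps)\Phi}$ that finds every independent $(x,y)$-set.
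\item Suppose $(x-1)(y-1)<1$, and in the bipartite model suppose that $d$ is constant. There is a scheme of cost at most $e^{(\beta+\eps)\Phi}$ that whp finds an $(x,y)$-set.
\end{enumerate}
Both schemes are ordinary algorithms, whose expected running time is at most their cost times a polynomial in $n$.
\end{Theorem}

In the \emph{planted model} we choose a uniformly random $(x,y)$-set and delete the edges inside it. Here the first scheme of Theorem~\ref{thm:upper} is optimal for all $x,y>1$.

\begin{Corollary}\label{cor:planted}
In the setting of Theorem~\ref{thm:main}, a scheme whose cost in the unplanted model is $T$ finds the planted set with probability at most $Te^{-(\kappa-2\eps)\Phi}$. In particular, recovering a planted clique of size $x\log_2n$ in $G(n,1/2)$ with constant probability costs at least $n^{(1/2-3\eps)\log_2n}$.
\end{Corollary}

\begin{Theorem}\label{thm:local}
Fix $x,y>1$ and $\eps>0$, and let $d\ge d_0(x,y,\eps)$ be constant.
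\begin{enumerate}
\item Take any local algorithm in either model. For all large $n$ and every fixed marking, its output is an independent set containing an $(x,y)$-set with probability at most $e^{-(\beta-\eps)\Phi}$.
\item In the bipartite model there is a $2$-local algorithm for which this probability is at least $e^{-(\beta+\eps)\Phi}$ for all large $n$.
\end{enumerate}
\end{Theorem}

Suppose an unbounded adviser sees the graph and the random labels and then picks a marking from a list of $e^{(\beta-2\eps)\Phi}$ markings. By a union bound, the algorithm still fails whp.

Theorem~\ref{thm:local} does not follow from stability, which is the property of an algorithm that OGP arguments use. In Section~\ref{sec:stable} we construct Lipschitz algorithms that find nearly optimal balanced independent sets with probability $e^{-\eps\Phi}$.

The exponent $\beta$ has a simple meaning. The expected number of independent $(x,y)$-sets is
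\begin{equation}\label{eq:first}
\exp\big((\kappa(x+y-xy)+o(1))\Phi\big)=\exp\big((\kappa-\beta+o(1))\Phi\big).
\end{equation}
A growing set must cross one of the lines $x=1$ and $y=1$, where this count is about $e^{\kappa\Phi}$. Only about one in $e^{\beta\Phi}$ of the sets there extends to a solution. This bottleneck goes back to Jerrum~\cite{Jer}, and versions of it drive~\cite{COE,Ros}.

The difficulty is that the states of a scheme need not be sets, or describe sets in any visible way. Our main step is to decode a partial solution from an arbitrary state. Suppose one player's test makes a set noticeably more likely to be independent. We show that a constant fraction of that set then appears on a list of only $e^{O(\Phi/m)}$ sets. Iterating gives a partial solution that is cheap to guess and is decoded from a bounded number of players. The edges of all other players then enforce the bottleneck.

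\subsection{Future directions}

The model has limits. It charges for the whole search tree, so it gives no credit to a depth-first search that stops early. We do not know how to simulate general low-degree polynomials by schemes. A scheme also cannot change the tests of all players in one step, as the join of two tables does, and we see no way to capture Gaussian elimination or fast matrix multiplication.

\begin{Question}
Is there any algorithm that finds an independent $(x,y)$-set in time $e^{(\beta-c)\Phi}$, with $c>0$ independent of $d$?
\end{Question}

It would also be interesting to find the corresponding exponents for random $k$-SAT and for colouring. In those problems a partial solution is not a sparse set, so the decoding step would need a replacement.

\medskip\noindent\textbf{Notation.}
Asymptotic notation refers to $d\to\infty$, uniformly in $n$, with all named constants fixed. In statements about constant $d$, we write $o_n$ and $O_n$ for $n\to\infty$. We have $d/n\le\lambda\le2d/n$, $\log n=o(\Phi)$ and $\phi\log\log d=o(\Phi)$. There are $e^{O(\Phi)}$ vertex sets of size $O(\phi)$. For $S\subseteq V$ put
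\[
|S|_L=|S\cap L|/\phi,\qquad |S|_R=|S\cap R|/\phi,\qquad w(S)=\lambda\,|\{e\in\cE:e\subseteq S\}|.
\]
Then $S$ is independent in $G_j$ with probability $e^{-w(S)/m}$. If $|S|=O(\phi)$, then $w(S)=(\kappa|S|_L|S|_R+o(1))\Phi$.

\section{Search and local algorithms on random graphs}

In this section we prove the positive results and show that schemes simulate local algorithms.

\subsection{Exhaustive search with pruning}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix a sequence of \emph{slots}, one for each vertex of an $(x,y)$-set, each with a set of permitted vertices. In the bipartite model the slots alternate between $L$ and $R$ until each side has $\lceil\phi\rceil$ of them, and the rest come in any order. A \emph{partial solution} is a set that fills an initial segment of the slots. Its sizes $z=|S|_L$ and $z'=|S|_R$ satisfy $(z-1)(z'-1)\ge-o(1)$.

Whenever $S$ and $S\cup\{v\}$ are partial solutions with $v\notin S$, create states $(S,v,j)$ for $0\le j\le m$. Such a state tests that $S\cup\{v\}$ is independent in $G_1,\dots,G_j$ and that $S$ is independent in the other parts. Its output is $S\cup\{v\}$. Arcs lead from the start to $(\emptyset,v,0)$, from $(S,v,j)$ to $(S,v,j+1)$, and from $(S,v,m)$ to $(S\cup\{v\},v',0)$. This scheme has $e^{O(\Phi)}$ states and finds every independent set that fills the slots. Its cost is at most $n^{O(1)}$ times the expected number of independent partial solutions.

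For the first part, let every slot permit its whole side. The count in~\eqref{eq:first} bounds the cost by $e^{(\kappa+o(1))\Phi}$.

For the second part, choose $a\in(0,1)$ with $\beta<\kappa a^2<\beta+\eps/2$. Choose an integer $k$ so that $h=(1-a)/k<\eps/8$. Take disjoint blocks $B_1,\dots,B_k$, where $B_i$ has $\lceil\phi\, d^{ih}\log d\rceil$ vertices on each side. The remaining block $B_{k+1}$ has at least $n/2$ vertices on each side. On each side, restrict the first $\lfloor h\phi\rfloor$ slots to $B_1$, the next $\lfloor h\phi\rfloor$ to $B_2$, and so on up to $B_k$. Restrict all later slots to $B_{k+1}$.

The number of sets filling the first $z\phi$ slots of one side is at most $\exp((g(z)+h+o(1))\Phi)$, where
\[
g(z)=\begin{cases}z^2/2&\text{if }z\le1-a,\\ (1-a)^2/2+z-(1-a)&\text{if }z\ge 1-a.\end{cases}
\]
So the expected number of independent partial solutions of sizes $z,z'$ is at most
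\[
\exp\big((\kappa(g(z)+g(z')-zz')+2h+o(1))\Phi\big).
\]
If $\min\{z,z'\}\le1-a$, then $z'=z+o(1)$ and $g(z)+g(z')-zz'=o(1)$. Otherwise $g(z)+g(z')-zz'=a^2-(z-1)(z'-1)\le a^2+o(1)$. This proves the bound on the cost.

It remains to show that whp some independent set fills the slots. Fill the slots of $B_1,\dots,B_k$ greedily, exposing only the pairs between each candidate and the current set. A candidate in $B_i$ is accepted with conditional probability at least $d^{-ih}$, so whp no block is exhausted. Whp at least $n'=\lfloor nd^{a-1}/3\rfloor$ vertices on each side of $B_{k+1}$ then have no neighbour in the chosen set. Keep $n'$ of them on each side. They span a fresh copy of the model, with greedy size $(a+o(1))\phi$. In these units we need an $(x',y')$-set with $x'=1+(x-1)/a+o(1)$ and $y'=1+(y-1)/a+o(1)$. The product $(x'-1)(y'-1)$ is bounded away from $1$ from below. So such a set exists whp, by the known asymptotics of the independence number of $G(n,p)$ (\cite{Fr} and \cite[Chapter 7]{JLR}), or by the existence theorem of~\cite{PW} quoted in the introduction.
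\end{proof}

\subsection{A simple 2-local algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:local}, part 2]
Fix a small $\eta>0$. Let $T_0$ consist of the vertices of $R$ with label at most $(1-\eta)\phi/n$. Let $S$ consist of the vertices of $L$ that have no neighbour in $T_0$ and have label at most $(x+\eta)d^{1-\eta}\phi/n$. This threshold is below $1$ for large $d$. Output $S$ together with all vertices of $R$ that have no neighbour in $S$. The rule is $2$-local, and its output is an independent set containing $T_0$.

Whp $|T_0|=(1-\eta+o_n(1))\phi$ and $|S|=(x+\eta+o_n(1))\phi$. Condition on the labels and on the edges at $T_0$. Each vertex of $R\setminus T_0$ is then output independently with probability $\pi=d^{-x-\eta+o_n(1)}$. Exactly $k=\lceil(y-1+2\eta)\phi\rceil$ of them are output with probability at least
\[
\binom{\lfloor n/2\rfloor}{k}\pi^k(1-\pi)^n=\exp\big(-((y-1+2\eta)(x-1+\eta)+o(1))\Phi\big).
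\]
Now take $\eta$ small.
\end{proof}

\subsection{Local algorithms as protocols}

Since we study exponentially rare successes, the simulation must fail with an even smaller probability.

\begin{lemma}\label{lem:sim}
Fix $d$, $m$, an $s$-local algorithm, and constants $\eta,B>0$. For all large $n$ and every marking there is a protocol of $O_n(n)$ bits, using the labels as public randomness, whose output differs from that of the algorithm in at most $2\eta n$ vertices, except with probability $O_n(e^{-Bn})$. The bounds are uniform in the marking.
\end{lemma}

\begin{proof}
The probability that some set of at most $\eta_2n$ vertices meets more than $\eta_1n$ edges is at most $4^n(e\eta_2d/\eta_1)^{\eta_1n}$. This is below $e^{-Bn}$ if $\eta_2$ is small in terms of $\eta_1$. Outside this event, fewer than $\eta_2n$ vertices have degree above $4\eta_1/\eta_2$. Applying these facts $s+2$ times gives a constant $\Delta$ with the following property. Call $v$ \emph{tame} if all degrees within distance $s+1$ of $v$ are at most $\Delta$. Then all but $\eta n$ vertices are tame, except with probability $(s+2)e^{-Bn}$.

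The ball of radius $s+1$ around a tame vertex is one of finitely many marked rooted graphs. Fix $\zeta>0$ and truncate the labels to $k$ binary digits. By martingale convergence, for large $k$ there is an $s$-local rule that reads only truncated labels and satisfies the following at every tame vertex $v$. With probability at least $1-\zeta$, it agrees with the algorithm at $v$, and the truncated labels within distance $s+1$ of $v$ are distinct. Say that $v$ \emph{errs} if this fails. Any $\eta n$ tame vertices include $cn$ with disjoint balls, where $c=c(\eta,\Delta,s)>0$. So, given $G$, the probability that $\eta n$ tame vertices err is at most $4^n\zeta^{cn}$. This is below $e^{-Bn}$ for small $\zeta$.

Let $c_0(v)$ be the mark and truncated label of $v$, and let $c_{i+1}(v)=(c_0(v),\{c_i(u):uv\in G\})$. For $i\le s+1$ these take boundedly many values. Once $c_i$ is public, player $j$ writes $\{c_i(u):uv\in G_j\}$ for every $v$, and this makes $c_{i+1}$ public. If $v$ is tame and does not err, then $c_{s+1}(v)$ determines its ball of radius $s$, and hence its output.
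\end{proof}

\section{Lower bounds against search schemes}

Section~\ref{sec:good} establishes a pseudorandom property of the graphs $G_j$. Section~\ref{sec:finger} uses it to decode pieces of an independent set from a single test. Section~\ref{sec:proof} follows the decoded set along a live path and applies the first-moment method at the arc where it first exceeds the greedy size.

Fix $x,y>1$ and $\delta\in(0,1)$, and set
\[
X=x+y+1,\qquad\theta=\frac{\delta}{6X^2},\qquad\gamma=\frac{\theta^2}2,\qquad K=\frac{24X^3}{\theta^2},\qquad\tau=\frac1{\log^2d}.
\]
It will matter that $\gamma$ and $K$ do not depend on $m$. We assume $m\ge1/\theta$, so that $(1-\theta)\lambda/m\le q\le\lambda/m$. We take $d$ large in terms of all these constants. A set $S$ is \emph{small} if $|S|\le X\phi$, and then $w(S)\le X^2\Phi$. A probability is \emph{negligible} if it is $e^{-\omega(\Phi)}$. Write $N=|\cE|$.

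\subsection{Good graphs}\label{sec:good}

\begin{Definition}
A graph $F$ is \emph{$\sigma$-dense} if every $a:V\to[0,\tau]$ with $\sum_va_v\le X\phi$ satisfies
\[
\sum_{uv\in F}a_ua_v\ \ge\ \sigma\Big(q\sum_{uv\in\cE}a_ua_v-\frac{\theta\Phi}m\Big).
\]
A graph $H$ is \emph{good} if the following holds for every integer $k\in[\theta N,N]$. If $W$ is a uniformly random $k$-subset of $\cE$, then $H\cap W$ is $(k/N)$-dense with probability at least $1-1/n$.
\end{Definition}

\begin{lemma}\label{lem:good}
The probability that $G_j$ is not good is negligible.
\end{lemma}

\begin{proof}
Let $\sigma=k/N\ge\theta$, and let $F$ be a random graph with edge probability $\sigma q$. A set $A$ with $|A|\le2X\phi/\tau$ spans at most $2\sigma X^2\Phi/(m\tau^2)$ edges of $F$ in expectation. Let $\mathrm{def}(A)$ be this expectation minus the actual number of edges. By the Chernoff bound,
\[
\Pb\Big[\mathrm{def}(A)>\frac{\sigma\theta\Phi}{2m\tau^2}\Big]\le\exp\Big(-\frac{\theta^3\Phi}{16X^2m\tau^2}\Big).
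\]
There are at most $e^{2X\Phi/\tau}$ such sets. So, except with negligible probability, all of them satisfy $\tau^2\mathrm{def}(A)\le\sigma\theta\Phi/(2m)$.

Suppose this holds. Given $a$, put each $v$ in $A$ independently with probability $a_v/\tau$. Then $|A|>2X\phi/\tau$ with probability at most $e^{-X\phi/(3\tau)}$, and so
\[
\sigma q\sum_{uv\in\cE}a_ua_v-\sum_{uv\in F}a_ua_v=\E_A[\tau^2\mathrm{def}(A)]\le\frac{\sigma\theta\Phi}{2m}+n^2e^{-X\phi/(3\tau)}\le\frac{\sigma\theta\Phi}{m}.
\]
Thus $F$ is $\sigma$-dense.

We may take $F=G_j\cap W$, where $W$ contains each pair independently with probability $\sigma$. Conditioning on $|W|=k$ multiplies the failure probability by at most $N+1$. Markov's inequality and a union bound over $k$ finish the proof.
\end{proof}

\subsection{Favoured sets and their fingerprints}\label{sec:finger}

Let $C\subseteq V$, and let $Q$ be the law of $G_j$ conditioned on some outcome of the pairs that meet $C$. Let $\cG$ be a set of good graphs with $Q(\cG)>0$. A small set $S\subseteq V\setminus C$ is \emph{favoured} by $(Q,\cG)$ if
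\[
Q(S\text{ is independent}\mid\cG)\ \ge\ \exp\Big(-\frac{w(S)-\delta\Phi}{m}\Big).
\]

\begin{Proposition}\label{prop:finger}
If $Q(\cG)\ge n^{-2\Phi}$, then there is a family $\cF$ of at most $e^{K\Phi/m}$ sets, each of size $\lceil\gamma\phi\rceil$, such that every favoured set contains a member of $\cF$.
\end{Proposition}

We call the members of $\cF$ \emph{fingerprints}. Write $\MI$ for mutual information and $\KL$ for relative entropy. We use two standard consequences of data processing. Suppose an event has probability $\alpha$ under the joint law of $(Y,Y')$ and probability $\alpha_0$ under the product of the marginals. Then
\begin{equation}\label{eq:dp}
\MI(Y;Y')\ge\alpha\log(1/\alpha_0)-\log2,\qquad\text{and}\qquad \MI(Y;Y')\ge\alpha_0\ \text{ if }\alpha=0.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:finger}]
Let $\cS$ be any nonempty family of favoured sets that all have the same values of $|S|_L$ and $|S|_R$. It suffices to show that some set of size $\lceil\gamma\phi\rceil$ lies in at least an $e^{-K\Phi/(2m)}$ fraction of $\cS$. Indeed, we can then cover each of the $(n+1)^2$ size classes greedily with at most $(2n+1)e^{K\Phi/(2m)}$ sets.

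Suppose there is no such set. Let $w$ be the common value of $w(S)$ on $\cS$. The definition of a favoured set forces $w\ge\delta\Phi$. Draw $S$ uniformly from $\cS$. Then draw $H$ from $Q$, conditioned on $H\in\cG$ and on $S$ being independent in $H$. Comparing the law of $H$ given $S$ with $Q(\cdot\mid\cG)$ and with $Q$ gives
\begin{equation}\label{eq:upper}
\MI(S;H)\le\frac{w-\delta\Phi}m,\qquad \E\,\KL\big(\mathrm{law}(H\mid S)\,\|\,Q\big)\le3\Phi\log n.
\end{equation}
We will contradict the first inequality by revealing $H$ one pair at a time.

\medskip\noindent\emph{Step 1: the chain rule.}
Call the case $d\le n^{1/100}$ \emph{sparse} and the other case \emph{dense}. In the sparse case $\Phi\ge n^{0.99}$, and we use the pinning device of~\cite{Mon,RT}. Choose $\ell$ uniformly from $\{0,\dots,\lceil\sqrt n\rceil-1\}$ and choose $\ell$ independent uniform vertices. Let $\Theta$ record these vertices and which of them lie in $S$. In the dense case let $\Theta$ be constant.

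Let $e_1,\dots,e_N$ be an independent, uniformly random ordering of $\cE$, and let $Y_i$ indicate whether $e_i\in H$. Let $Z_i$ consist of $\Theta$ and of $(e_l,Y_l)$ for $l<i$. Since $\Theta$ and $H$ are independent given $S$,
\begin{equation}\label{eq:chain}
\MI(S;H)\ge\MI(S;H\mid\Theta)=\sum_{i=1}^N\MI(S;Y_i\mid Z_i,e_i).
\end{equation}

Fix $i$ such that $W=\{e_i,\dots,e_N\}$ has size $\sigma N$ with $\sigma\ge\theta$. Write
\[
Z=Z_i,\qquad \pi(v)=\Pb[v\in S\mid Z],\qquad \pi(uv)=\Pb[u,v\in S\mid Z].
\]
Given $Z$, the pair $e_i$ is uniform on $W$ and independent of $(S,H)$. The event that $Y_i=1$ and $e_i\subseteq S$ is impossible. So the second inequality in~\eqref{eq:dp} gives
\begin{equation}\label{eq:term}
\MI(S;Y_i\mid Z,e_i)\ge\frac1{\sigma N}\,\E\sum_{e\in W}\Pb[e\in H\mid Z]\,\pi(e)=\frac1{\sigma N}\,\E\sum_{e\in H\cap W}\pi(e).
\end{equation}
We claim that, uniformly in $i$,
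\begin{equation}\label{eq:claim}
\E\sum_{e\in H\cap W}\pi(e)\ge\frac{\sigma(w-3X^2\theta\Phi)}m-o(\Phi).
\end{equation}
At least $(1-\theta)N$ indices $i$ have $\sigma\ge\theta$. So \eqref{eq:chain}--\eqref{eq:claim} give $\MI(S;H)\ge(w-5X^2\theta\Phi)/m$. This contradicts~\eqref{eq:upper}, because $\delta=6X^2\theta$. It remains to prove~\eqref{eq:claim}.

\medskip\noindent\emph{Step 2: few vertices of $S$ are predictable.}
Let $J=\{v:\pi(v)>\tau\}$. It is a function of $Z$, and $|J|\le X\phi/\tau$. A fixed set of this size has $e^{o(\Phi)}$ subsets of size $\lceil\gamma\phi\rceil$. By our assumption on $\cS$, it therefore contains $\gamma\phi$ or more vertices of $S$ with probability at most $e^{-K\Phi/(4m)}$. Also $\MI(S;Z)\le\MI(S;H)+\MI(S;\Theta)\le2X^2\Phi/m$. The first inequality in~\eqref{eq:dp} now gives $\Pb[|S\cap J|\ge\gamma\phi]\le12X^2/K$. Hence
\begin{equation}\label{eq:J}
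\E\sum_{v\in J}\pi(v)=\E|S\cap J|\le\Big(\gamma+\frac{12X^3}K\Big)\phi=\theta^2\phi.
\end{equation}

\medskip\noindent\emph{Step 3: a change of measure.}
The measure $Q$ is a product measure. By~\eqref{eq:upper}, convexity and the chain rule, the law of $H\cap W$ given $Z$ has expected relative entropy at most $3\Phi\log n$ with respect to the restriction of $Q$ to $W$. Let $f$ be a function on $W$ that is determined by $Z$ and vanishes on pairs meeting $C$. For every real $s$, the variational formula for relative entropy gives
\begin{equation}\label{eq:DV}
s\,\E\sum_{e\in H\cap W}f(e)\le3\Phi\log n+q\,\E\sum_{e\in W}\big(\exp(sf(e))-1\big).
\end{equation}

\medskip\noindent\emph{Step 4: the dense case.}
Let $f(e)=\pi(e)$ if $e$ is disjoint from $J$, and $f(e)=0$ otherwise. Then $0\le f\le\tau$. Since $W$ is independent of $S$, \eqref{eq:J} gives
\[
\E\sum_{e\in W}f(e)=\E\,|\{e\in W:e\subseteq S\setminus J\}|\ge\frac{\sigma w}\lambda-X\theta^2\phi^2\ge\frac{\sigma(w-X\theta\Phi)}\lambda.
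\]
Apply~\eqref{eq:DV} with $s=-\theta/\tau$, and use $e^{-u}-1\le-(1-\theta)u$ for $0\le u\le\theta$. This yields
\[
\E\sum_{e\in H\cap W}\pi(e)\ge\frac{(1-\theta)^2\sigma(w-X\theta\Phi)}m-\frac{3\tau\Phi\log n}\theta .
\]
Here $\tau\log n\le100/\log d$, so~\eqref{eq:claim} follows.

\medskip\noindent\emph{Step 5: the sparse case.}
Let $a_v=\pi(v)$ for $v\notin J$ and $a_v=0$ for $v\in J$. All members of $\cS$ have the same sizes, so $\sum_{uv\in\cE}\pi(u)\pi(v)\ge w/\lambda$ in both models. By~\eqref{eq:J}, we get $\E\sum_{uv\in\cE}a_ua_v\ge(w-X\theta^2\Phi)/\lambda$. The graph $H$ is good and $W$ is independent of it, so $H\cap W$ is $\sigma$-dense with probability at least $1-1/n$. Therefore
\begin{equation}\label{eq:aa}
\E\sum_{uv\in H\cap W}a_ua_v\ge\frac{\sigma\big((1-\theta)(w-X\theta^2\Phi)-\theta\Phi\big)}m-\frac{X^2\Phi}n\ge\frac{\sigma(w-3X^2\theta\Phi)}m-o(\Phi).
\end{equation}

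We must replace $a_ua_v$ by $\pi(uv)$. Let $f(uv)=\max\{a_ua_v-\pi(uv),0\}$, and let $S_v$ indicate whether $v\in S$. Then $f\le\tau^2$ and $f(uv)\le|\mathrm{Cov}(S_u,S_v\mid Z)|$. Let $h_\ell\in[0,\log2]$ be the entropy of $S_u$ given $Z$ when exactly $\ell$ vertices are pinned, averaged over $u\in V$. With $\ell$ pinned vertices, the average of $\MI(S_u;S_v\mid Z)$ over $(u,v)\in V^2$ equals $h_\ell-h_{\ell+1}$. These differences telescope, so for our random $\ell$ the average is at most $n^{-1/2}$. Pinsker's inequality then gives $\E\sum_{e\in W}f(e)\le2n^{7/4}$.

Apply~\eqref{eq:DV} with $s=\log n/(8\tau^2)$, and use $\exp(sf)-1\le n^{1/8}sf$. This yields
\[
\E\sum_{e\in H\cap W}f(e)\le24\tau^2\Phi+2qn^{15/8}\le24\tau^2\Phi+4dn^{7/8}=o(\Phi).
\]
Since $\pi(uv)\ge a_ua_v-f(uv)$, this and~\eqref{eq:aa} prove~\eqref{eq:claim}.
\end{proof}

\subsection{Proof of the lower bounds}\label{sec:proof}

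Fix a scheme. Let $\cG^t_j$ be the set of good graphs in $\cR_j^t$. Let $Q_{j,C}$ be the conditional law of $G_j$ given its edges that meet $C$. Call $C$ \emph{low} if $|C|_L\le1$ and $|C|_R\le1$. Let $U(C)$ be the set of vertices outside $C$ that have no neighbour in $C$ in the graph $G$.

\begin{lemma}\label{lem:typical}
Except with negligible probability, the input $(G_1,\dots,G_m)$ has the following properties.
\begin{enumerate}
\item Every $G_j$ is good.
\item For every live state $t$, every $j$ and every small $C$, we have $Q_{j,C}(\cG_j^t)\ge n^{-2\Phi}$.
\item For every low $C$, we have $|U(C)\cap L|\le nd^{-|C|_R}\log^3d$ and $|U(C)\cap R|\le nd^{-|C|_L}\log^3d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first property is Lemma~\ref{lem:good}. For fixed $t,j,C$, the probability that $G_j\in\cG^t_j$ and $Q_{j,C}(\cG^t_j)<n^{-2\Phi}$ is at most $n^{-2\Phi}$. There are at most $n^\Phi e^{O(\Phi)}$ such triples, which gives the second property.

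The size of $U(C)\cap L$ is dominated by a binomial variable of mean $nd^{-|C|_R}\ge n/d$. It exceeds $\log^3d$ times this mean with probability at most $\exp(-n\log^3d/d)\le e^{-\Phi\log d}$. The same holds for $R$, and there are $e^{O(\Phi)}$ low sets.
\end{proof}

We call such inputs \emph{typical}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\eps<1$. Take $\delta=\eps/3$ and $r=\lceil X/\gamma\rceil$. Say that a set is \emph{favoured at $(t,j,C)$} if it is favoured by $(Q_{j,C},\cG_j^t)$. Let $\cF(t,j,C)$ be the family given by Proposition~\ref{prop:finger}, or the empty family if $Q_{j,C}(\cG^t_j)<n^{-2\Phi}$. Both notions depend on the input only through the edges of $G_j$ that meet $C$.

For a state $t$ and $P\subseteq[m]$, let $\cC(t,P)$ consist of all subsets of $O_t$ and all unions $F_1\cup\dots\cup F_k$ with $0\le k\le r$ and
\[
F_i\in\cF(t,j_i,F_1\cup\dots\cup F_{i-1})\quad\text{for some }j_i\in P\qquad(1\le i\le k).
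\]
This family is determined by $(G_j)_{j\in P}$, and
\begin{equation}\label{eq:list}
|\cC(t,P)|\le\exp\big((rK/m+o(1))\Phi\big).
\end{equation}

\medskip\noindent\emph{Decoding a core.}
Let the input be typical, let $I$ be an $(x,y)$-set, and let $t$ be live. Start with $C=\emptyset$. While $I\setminus C$ is favoured at $(t,j,C)$ for some $j$, add to $C$ a member of $\cF(t,j,C)$ that lies in $I\setminus C$. Such a member exists by Proposition~\ref{prop:finger}. Each step adds at least $\gamma\phi$ vertices, so there are at most $r$ steps. Call the final set the \emph{core} of $I$ at $t$.

The core at the start is empty. Indeed, conditioned on $G_j$ being good, $I$ is independent in $G_j$ with probability at most $2e^{-w(I)/m}$, so it is not favoured.

Now suppose the scheme finds $I$, and follow a live path to a state whose output contains $I$. If some core on this path is not low, let $t'$ be the first state where this happens. Let $t$ be its predecessor, and let $C$ and $D$ be the cores at $t$ and $t'$. Otherwise let $t=t'$ be the last state, let $C$ be its core, and let $D=I$. In both cases let $P$ consist of the players used in decoding these cores, together with the player whose test changes from $t$ to $t'$, if there is one. Then:
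\begin{enumerate}
\item[(a)] $t$ and $t'$ are live, and they are equal or joined by an arc;
\item[(b)] $|P|\le2r+1$, and $\cR^t_j=\cR^{t'}_j$ for $j\notin P$;
\item[(c)] $C\in\cC(t,P)$ is low, and $D\in\cC(t',P)$ is not low;
\item[(d)] $I$ is an independent $(x,y)$-set containing $C\cup D$, and $I\setminus C$ is not favoured at $(t,j,C)$ for any $j\notin P$.
\end{enumerate}

\medskip\noindent\emph{The first moment.}
We bound the expected number of tuples $(t,t',P,C,D,I)$ satisfying (a)--(d) on a typical input. Fix $t,t',P$ as in (b). Condition on $(G_j)_{j\in P}$, and then fix $C$ and $D$ as in (c). For each $j\notin P$, condition further on the edges of $G_j$ that meet $C$ and on the event $G_j\in\cG^t_j$. If one of these events fails, there is nothing to count.

Under this conditioning the graphs $G_j$ with $j\notin P$ are independent, with laws $Q_{j,C}(\cdot\mid\cG_j^t)$. The conditioning determines whether $t$ and $t'$ are live. It also determines $U(C)$ and which sets are favoured at $(t,j,C)$. We may assume that $U(C)$ satisfies the bounds of Lemma~\ref{lem:typical}.

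Put
\[
(x_0,y_0)=(|C|_L,|C|_R),\qquad(x_1,y_1)=(|C\cup D|_L,|C\cup D|_R).
\]
Any $I$ in (d) has $I\setminus(C\cup D)\subseteq U(C)$. By the bound $\binom uk\le(eu/k)^k$, the number of $(x,y)$-sets containing $C\cup D$ with this property is at most
\begin{equation}\label{eq:count}
\exp\Big(\big(\kappa(x-x_1)(1-y_0)+\kappa(y-y_1)(1-x_0)+o(1)\big)\Phi\Big).
\end{equation}
In $G(n,p)$ there is only one side to choose, and the two terms are equal. Suppose $I\setminus C$ is not favoured at $(t,j,C)$ for any $j\notin P$. Then it is independent in all these $G_j$ with conditional probability at most
\begin{equation}\label{eq:prob}
\exp\Big(-\frac{m-|P|}m\big(w(I\setminus C)-\delta\Phi\big)\Big)\le\exp\Big(\Big(-\kappa(x-x_0)(y-y_0)+\delta+\frac{(2r+1)X^2}m+o(1)\Big)\Phi\Big).
\end{equation}

Since $D$ is not low, we may assume by symmetry that $x_1\ge1$. We also have $y_1\ge y_0$ and $x_0,y_0\le1$. Therefore
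\begin{align*}
&(x-x_1)(1-y_0)+(y-y_1)(1-x_0)-(x-x_0)(y-y_0)\\
&\qquad\le(x-1)(1-y_0)+(y-y_0)(1-x_0)-(x-x_0)(y-y_0)\\
&\qquad=-(x-1)(y-1).
\end{align*}

Multiply~\eqref{eq:count} by~\eqref{eq:prob}. Sum over $C$ and $D$ using~\eqref{eq:list}, and over the at most $2^m$ sets $P$. The pair $(t,t')$ then contributes at most
\[
\Pb[t\text{ and }t'\text{ are live}]\cdot\exp\Big(\Big(-\beta+\delta+\frac{2rK+(2r+1)X^2}m+o(1)\Big)\Phi\Big).
\]
These probabilities sum to $T$. Neither $r$ nor $K$ depends on $m$, so we can choose $m_0\ge1/\theta$ to make the fraction at most $\eps/3$.

Finally, there are only $e^{O(\Phi)}$ possible sets $I$, so inputs that are not typical contribute $e^{-\omega(\Phi)}$. Since $T\ge1$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:planted}]
Planting $I$ is the same as conditioning on $I$ being independent. So the probability of finding the planted set is the expected number of $(x,y)$-sets found, divided by the expected number of independent $(x,y)$-sets. Apply Theorem~\ref{thm:main} and~\eqref{eq:first}. For cliques, pass to the complement.
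\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}, part 1]
Choose $\rho>0$ so that $x'=x-2\rho$ and $y'=y-2\rho$ exceed $1$ and $\kappa(x'-1)(y'-1)\ge\beta-\eps/3$. Take $m$ and $d_0$ from Theorem~\ref{thm:main} for $x'$, $y'$ and $\eps/3$. These choices do not depend on the algorithm.

Apply Lemma~\ref{lem:sim} with constants $\eta,B$ such that $2\eta n\le\rho\phi/2$ and $Bn\ge\beta\Phi$. Let the protocol output an $(x-\rho,y-\rho)$-set inside the set it has computed, if there is one. For each outcome of the labels and large $n$, this is a scheme with $2^{O_n(n)}\le n^\Phi$ states and cost $O_n(n)$. If the local algorithm succeeds and the simulation is accurate, then the scheme finds an $(x',y')$-set. So the success probability is at most
\[
O_n(n)\,e^{-(\beta-2\eps/3)\Phi}+O_n(e^{-\beta\Phi})\le e^{-(\beta-\eps)\Phi}.\qedhere
\]
\end{proof}

\section{Existence of stable algorithms beyond the barrier}\label{sec:stable}

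For nearly optimal balanced sets, Theorem~\ref{thm:local} bounds the success probability of a local algorithm by about $e^{-\Phi}$. We end by showing that stability alone gives no bound of this order.

\begin{Proposition}
Fix $\eta\in(0,1/2)$, and let $d$ be a large constant. For all large $n$ there is a map $f$ from bipartite graphs to $[0,1]^V$ with the following properties. Changing one edge changes $f$ by at most $d$ in $\ell_1$. With probability at least $e^{-7\eta\Phi}$, the vector $f(G)$ is the indicator of an independent $(2-\eta,2-\eta)$-set.
\end{Proposition}

\begin{proof}
There are at most $e^{4\Phi}$ sets of the required size, and by~\cite{PW} whp one of them is independent. Call such a set \emph{light} if it spans fewer than $\phi$ edges. A given set is light with probability $\exp(-((2-\eta)^2+o(1))\Phi)$. So whp at most an $e^{-(4-5\eta)\Phi}$ fraction of the sets are light.

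Let $\cS$ be a list of $M=\lceil e^{(4-6\eta)\Phi}\rceil$ independently and uniformly chosen sets of this size. Fix a graph with the two properties above. With probability at least
\[
Me^{-4\Phi}\big(1-Me^{-(4-5\eta)\Phi}\big)\ge e^{-6\eta\Phi}/2,
\]
one member of $\cS$ is independent and no other member is light. So some fixed list $\cS$ has this property with probability at least $e^{-7\eta\Phi}$ over $G$. Let $e_G(S)$ be the number of edges spanned by $S$, and define
\[
f_v(G)=\max\big(\{0\}\cup\{1-e_G(S)/\phi:\ v\in S\in\cS\}\big).
\]
On the event just described, $f(G)$ is the indicator of the independent member of $\cS$. Changing one edge changes each coordinate by at most $1/\phi$, and $2n/\phi\le d$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABB} M.~Alekhnovich, A.~Borodin, J.~Buresh-Oppenheim, R.~Impagliazzo, A.~Magen, and T.~Pitassi. Toward a model for backtracking and dynamic programming. \emph{Computational Complexity}, 20, 2011.
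\bibitem{Ats} A.~Atserias, I.~Bonacina, S.~F. de~Rezende, M.~Lauria, J.~Nordstr\"om, and A.~Razborov. Clique is hard on average for regular resolution. arXiv:2012.09476.
\bibitem{Chv} V.~Chv\'atal. Determining the stability number of a graph. \emph{SIAM Journal on Computing}, 6, 1977.
\bibitem{COE} A.~Coja-Oghlan and C.~Efthymiou. On independent sets in random graphs. \emph{Random Structures \& Algorithms}, 47, 2015.
\bibitem{DKM} A.~Dhawan, E.~C. K{\i}z{\i}lda\u{g}, and N.~Maitra. Sharp online hardness for large balanced independent sets. arXiv:2508.20785.
\bibitem{Fr} A.~M. Frieze. On the independence number of random graphs. \emph{Discrete Mathematics}, 81, 1990.
\bibitem{GKW} D.~Gamarnik, E.~C. K{\i}z{\i}lda\u{g}, and L.~Warnke. Optimal hardness of online algorithms for large independent sets. arXiv:2504.11450.
\bibitem{GS} D.~Gamarnik and M.~Sudan. Limits of local algorithms over sparse random graphs. \emph{Annals of Probability}, 45, 2017.
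\bibitem{GGKS} A.~Garg, M.~G\"o\"os, P.~Kamath, and D.~Sokolov. Monotone circuit lower bounds from resolution. In \emph{STOC}, 2018.
\bibitem{Has} J.~H{\aa}stad. Clique is hard to approximate within $n^{1-\eps}$. \emph{Acta Mathematica}, 182, 1999.
\bibitem{HS} B.~Huang and M.~Sellke. Strong low degree hardness for stable local optima in spin glasses. Preprint, 2025.
\bibitem{JLR} S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski. \emph{Random Graphs}. Wiley, 2000.
\bibitem{Jer} M.~Jerrum. Large cliques elude the Metropolis process. \emph{Random Structures \& Algorithms}, 3, 1992.
\bibitem{Karp} R.~M. Karp. The probabilistic analysis of some combinatorial search algorithms. In \emph{Algorithms and Complexity: New Directions and Recent Results}, Academic Press, 1976.
\bibitem{LPPV} T.~Le, A.~Pavan, X.~P\'erez-Gim\'enez, and N.~V. Vinodchandran. Cliques, quasi-cliques, and bicliques in random graphs: sampling and algorithms. arXiv:2611.28307.
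\bibitem{LS} S.~Li and T.~Schramm. Some easy optimization problems have the overlap-gap property. In \emph{COLT}, 2025.
\bibitem{Mon} A.~Montanari. Estimating random variables from random sparse observations. \emph{European Transactions on Telecommunications}, 19, 2008.
\bibitem{PW} W.~Perkins and Y.~Wang. On the hardness of finding balanced independent sets in random bipartite graphs. In \emph{SODA}, 2024. arXiv:2307.13921.
\bibitem{RT} P.~Raghavendra and N.~Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. In \emph{SODA}, 2012.
\bibitem{RV} M.~Rahman and B.~Vir\'ag. Local algorithms for independent sets are half-optimal. \emph{Annals of Probability}, 45, 2017.
\bibitem{Ros} B.~Rossman. On the constant-depth complexity of $k$-clique. In \emph{STOC}, 2008.
\bibitem{Wein} A.~S. Wein. Optimal low-degree hardness of maximum independent set. \emph{Mathematical Statistics and Learning}, 4, 2022.
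\end{thebibliography}

\end{document}
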